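\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\uu}{\mathbf u}
\newcommand{\uo}{\mathbf u_h^0}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\dr}{\,\mathrm dr}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1. #2.}}

\title[Wrinkling on a sphere]{Wrinkling of an elastic sheet on a sphere:\\ a short proof without logarithmic loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A thin elastic disc placed on a spherical substrate wrinkles. Bella and Rom\'an estimated, from above and below, the amount by which its minimal F\"oppl--von K\'arm\'an energy exceeds the minimum of a one-dimensional effective functional. We give a short, self-contained proof of their bounds. The lower bound follows from completing a square and integrating by parts. The upper bound uses nearly parallel wrinkles in disjoint thin sectors and needs only pointwise estimates. It carries no logarithmic factor, and so determines the exact order of the excess energy for both liquid and elastic substrates.
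\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
A flat disc cannot be laid on a sphere without strain. If the disc is thin, it avoids most of the azimuthal compression by forming radial wrinkles, as polymer films on liquid drops do \cite{KSDM12}. Bella and Kohn \cite{BK17} studied this by energy minimization for a stiff elastic substrate. Bella and Rom\'an \cite{BR} extended the analysis to a family of softer substrates that includes the liquid one. We work with their model.

The sheet has radius $r_0$ and thickness $h$, and the sphere has radius $R$. In polar coordinates the in-plane displacement $u=u_re_r+u_\theta e_\theta$ and the out-of-plane displacement $\xi$ are functions on $Q:=(0,r_0)\times(\R/2\pi\Z)$. We write $\partial_s:=r^{-1}\partial_\theta$ and
\[
\bar f:=\frac1{2\pi}\int_0^{2\pi}f\,\mathrm d\theta,\qquad \av f:=\int_0^{r_0}\bar f\,r\dr,\qquad \|f\|^2:=\av{|f|^2}.
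\]
The strain $\ep:=e(u)+\frac12\nabla\xi\otimes\nabla\xi$, where $e(u)$ is the symmetric gradient, has components
\begin{gather*}
\ep_{rr}=\partial_ru_r+\tfrac12(\partial_r\xi)^2,\qquad
\ep_{\theta\theta}=\partial_su_\theta+\frac{u_r}r+\tfrac12(\partial_s\xi)^2,\\
2\ep_{r\theta}=\partial_su_r+r\partial_r\Big(\frac{u_\theta}r\Big)+\partial_r\xi\,\partial_s\xi .
\end{gather*}
Let $w:=\xi+\frac{r^2}{2R}$ be the height above the sphere. The energy is\footnote{The introduction of \cite{BR} displays an integral in $\theta$. The angular mean is what is used from \cite[Section 2.1]{BR} on, and it is the normalization that matches the effective functional.}
\begin{equation}\label{energy}
E_h(u,\xi):=\|\ep\|^2+h^2\big(\|\partial_s^2\xi\|^2+\|\partial_r^2\xi\|^2+2\|\partial_s\partial_r\xi\|^2\big)+\alpha_sh^{-\beta}\|w\|^2 ,
\end{equation}
with $\alpha_s>0$ and $\beta\in(0,2]$. A liquid substrate corresponds to $\beta=1$, and the elastic substrate of \cite{BK17} to $\beta=2$.

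The quantity of interest is the \emph{excess energy}, the difference between $\inf E_h$ and the minimum of an explicit one-dimensional functional. For $\beta=2$, \cite{BK17} bounds it below by $ch$ and above by $h\exp(C|\log h|^{1/2}\log|\log h|)$. In \cite{BR} all $\beta\in(0,2]$ are treated, and the loss is reduced to a power of $|\log h|$. The two papers follow the same route. For the lower bound they analyze the minimizer of a second, nonlinear effective functional, and then compare Fourier coefficients on pairs of nearby circles. For the upper bound they superpose many Fourier modes and control the interactions by comparing sums with integrals, using derivatives of very high order. The aim of this paper is to prove the theorems of \cite{BR} without any of these steps.

Several of our ingredients have precedents. The mechanism behind the lower bound, a competition between radial tension and an $r$-dependent preferred wavenumber, is that of \cite{BK17,BR}. We also take from \cite{BR} the scale $\ell$ below, the corrector $rw/R$, and the order in which the components of the strain are corrected. Testing the energy with the stress of a relaxed problem is a standard use of convex duality; for wrinkling see \cite{BK14,To21}. Lemma~\ref{lem:uncertainty} adapts the classical commutator proof of Heisenberg's inequality. Domains of uniformly spaced wrinkles separated by buffer zones were described by Tovkach et al.\ \cite{TCRZPD20}, and Tobasco \cite{To21} patches together locally periodic patterns. The corrector $-\frac14w\nabla w$ is a compact form of the corrugation step in convex integration for the Monge--Amp\`ere equation \cite{LP17,Le22}. No result from these papers is used in the proofs.

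\subsection{Heuristic arguments}
Set
\begin{equation}\label{plambda}
p:=\alpha_s^{\frac12}h^{\frac{2-\beta}2},\qquad \la:=\alpha_s^{-\frac14}h^{\frac{2+\beta}4},\qquad\text{so that}\qquad h^2=p\la^2,\quad \alpha_sh^{-\beta}=p\la^{-2}.
\end{equation}
On each circle, azimuthal bending and the substrate select the wavelength $2\pi\la$. Indeed, with
\[
Lw:=w+\la^2\partial_s^2w,
\]
an integration by parts in $\theta$ gives
\begin{equation}\label{circle}
h^2\|\partial_s^2w\|^2+\alpha_sh^{-\beta}\|w\|^2=2p\|\partial_sw\|^2+p\la^{-2}\|Lw\|^2 .
\end{equation}
The function $w=\la\sin(r\theta/\la)$ solves $Lw=0$, but its radial slope is of order $|\theta|$, and the sheet is under a radial tension of order $p$. Suppose we use this function only in a sector of opening $\ell$ and start afresh in the next sector. Then the tension costs $p\ell^2$ and the cut-off costs $p\la^2/\ell^2$. The best choice is $\ell^2\sim\la$, at a total cost $p\la\sim h^{\frac{6-\beta}4}$. The remaining strain can be reduced to $O(\la)$, which costs $\la^2\sim h^{\frac{2+\beta}2}$. These are the two rates in the theorems below.

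\subsection{Main results}
The effective functional of \cite{BK17,BR} acts on functions $\uu(r)$ with $\uu(0)=0$:
\[
F_h^0(\uu):=\int_0^{r_0}\Big[\Big(\uu'+\frac{r^2}{2R^2}\Big)^2+W_\rel\Big(\frac\uu r\Big)\Big]r\dr,\qquad
W_\rel(\eta):=\begin{cases}\eta^2&\text{if }\eta\ge-2p,\\-4p(p+\eta)&\text{if }\eta\le-2p.\end{cases}
\]
Its minimizer $\uo$ is given in \eqref{u0}. It predicts wrinkles for $r>r_h:=(16pr_0R^2)^{1/3}$. To keep this region from disappearing we fix a radius $r_*<r_0$, namely
\[
r_*:=(16\alpha_s^{1/2}r_0R^2)^{1/3}\quad\text{if }\alpha_s<2^{-8}r_0^4R^{-4},\qquad r_*:=r_0/2\quad\text{otherwise}.
\]
The admissible classes are $X:=W^{1,2}(Q;\R^2)\times W^{2,2}(Q)$ and
\[
X_+:=\Big\{(u,\xi)\in X:\ \bar u_r'+\tfrac12\big(\tfrac rR-\bar w'\big)^2\ge0\Big\}.
\]

\begin{theorem}\label{thm1}
Let $\beta\in(0,2]$, and assume $\alpha_s<2^{-8}r_0^4R^{-4}$ if $\beta=2$. There are positive constants $h_0,c_0,c_1$, depending only on $\alpha_s,r_0,R$, such that for all $0<h<h_0$ with $r_h\le r_*$,
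\[
c_0h^{\frac{6-\beta}4}\le\inf_XE_h-F_h^0(\uo)\le
\begin{cases}c_1h^{\frac{6-\beta}4}&\text{if }\frac23\le\beta\le2,\\[2pt] c_1h^{\frac{2+\beta}2}&\text{if }0<\beta\le\frac23.\end{cases}
\]
\end{theorem}

\begin{remark}
The condition $r_h\le r_*$ only records how small $h$ has to be. If $\alpha_s<2^{-8}r_0^4R^{-4}$, it holds for all $h\le1$ and all $\beta$. Otherwise $\beta<2$, and it holds below a threshold that degenerates only as $\beta\to2$. A restriction of this kind is also imposed in \cite[Remark 1.3]{BR}, and it cannot be avoided. If $r_h\ge r_0$, then $F_h^0$ is minimized by $r(r_0^2-3r^2)/(16R^2)$, and the corresponding state with $w=0$ has excess energy only $h^2r_0^2/(2R^2)$.
\end{remark}

\begin{theorem}\label{thm2}
Let $0<\beta\le\frac23$. There are positive constants $h_0,c_0,c_1$, depending only on $\alpha_s,r_0,R$, such that for all $0<h<h_0$ with $r_h\le r_*$,
\[
c_0h^{\frac43}\le\inf_{X_+}E_h-F_h^0(\uo)\le c_1h^{\frac{2+\beta}2}.
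\]
\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{BR}, with the powers of $|\log h|$ removed from the upper bounds. In particular, the excess energy is exactly of order $h^{5/4}$ for a liquid substrate and of order $h$ in the setting of \cite{BK17}. For $\beta<\frac23$ the gap between the exponents is the same as in \cite{BR}.
\end{remark}

\section{Preliminaries}
From now on $r_h\le r_*$. The positive constants $c$ and $C$, and those implicit in $O(\cdot)$, depend only on $\alpha_s,r_0,R$. For $h\le1$ we have $\alpha_s^{1/2}h\le p\le\alpha_s^{1/2}$ and $\la\le\alpha_s^{-1/4}h^{1/2}$, whatever the value of $\beta$. We take $h_0\le\frac12$ so small that $\la\le1$.

\subsection{Effective functional}
Let $\uo$ be the $C^1$ function
\begin{equation}\label{u0}
\uo(r):=-2pr+\begin{cases}\dfrac{3r(r_h^2-r^2)}{16R^2}&\text{if }r\le r_h,\\[8pt]
-\dfrac{r^3-r_h^3}{6R^2}+2pr_0\log\dfrac r{r_h}&\text{if }r\ge r_h.\end{cases}
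\end{equation}
We define the radial stress, the hoop stress and the excess length by
\[
\sigma:=(\uo)'+\frac{r^2}{2R^2},\qquad \tau:=(r\sigma)',\qquad \gamma:=\tau-\frac{\uo}r,
\]
and put $S:=\sigma\,e_r\otimes e_r+\tau\,e_\theta\otimes e_\theta$. Since $2pr_0=r_h^3/(8R^2)$, we find $\gamma(r_h)=0$ and
\begin{equation}\label{stress}
\begin{aligned}
&\sigma=-2p+\frac{3r_h^2-r^2}{16R^2},&\quad&\tau=-2p+\frac{3(r_h^2-r^2)}{16R^2},&\quad&\gamma=0&\quad&\text{for }r\le r_h,\\
&\sigma=2p\Big(\frac{r_0}r-1\Big),&&\tau=-2p,&&(r\gamma)'=\frac{4r^3-r_h^3}{8R^2r}&&\text{for }r>r_h.
\end{aligned}
\end{equation}
In particular $\gamma\ge0$ and
\begin{equation}\label{signs}
\sigma\ge0,\qquad \sigma(r_0)=0,\qquad \tau\ge-2p,\qquad |\sigma|+|\tau|\le\frac{Cp}{\max(r,r_h)} .
\end{equation}
In both regions $W_\rel'(\uo/r)=2\tau$. Hence $\uo$ satisfies the Euler--Lagrange equation and the natural boundary condition of the convex functional $F_h^0$, and is its minimizer. Likewise $W_\rel(\uo/r)=\tau^2-2\tau\gamma$ in both regions, so that
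\begin{equation}\label{F0}
F_h^0(\uo)=\av{\sigma^2+\tau^2-2\tau\gamma}.
\end{equation}

\subsection{The energy}
Both bounds start from the following identity.

\begin{lemma}\label{lem:identity}
If $(u,\xi)\in X$ has finite energy, then
\begin{multline}\label{identity}
E_h(u,\xi)-F_h^0(\uo)=\|\ep-S\|^2+\av{\sigma(\partial_rw)^2}+p\la^{-2}\|Lw\|^2\\
+\av{(\tau+2p)(\partial_sw)^2}+h^2\big(\|\partial_r^2\xi\|^2+2\|\partial_s\partial_rw\|^2\big)+\frac2R\av{(\sigma+\tau)\bar w}.
\end{multline}
\end{lemma}

\begin{proof}
Let $v:=\bar u_r-\uo$. Averaging the strain over circles gives
\begin{equation}\label{means}
\bar\ep_{rr}-\sigma=v'-\frac rR\bar w'+\frac12\overline{(\partial_rw)^2},\qquad
\bar\ep_{\theta\theta}-\tau=\frac vr-\gamma+\frac12\overline{(\partial_sw)^2}.
\end{equation}
We expand $|\ep|^2=|\ep-S|^2+2\sigma(\ep_{rr}-\sigma)+2\tau(\ep_{\theta\theta}-\tau)+\sigma^2+\tau^2$ and use \eqref{F0} and \eqref{means}:
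\[
\|\ep\|^2-F_h^0(\uo)=\|\ep-S\|^2+\av{\sigma(\partial_rw)^2+\tau(\partial_sw)^2}+2\int_0^{r_0}(r\sigma v)'\dr-\frac2R\int_0^{r_0}r^2\sigma\bar w'\dr .
\]
The functions $v,\bar w\in W^{1,2}(0,r_0)$ are bounded, and $r\sigma$ vanishes at $0$ and $r_0$. So the first integral is zero. Since $(r^2\sigma)'=r(\sigma+\tau)$, the last term equals $\frac2R\av{(\sigma+\tau)\bar w}$. Adding the bending and substrate terms and using \eqref{circle} gives \eqref{identity}.
\end{proof}

\section{Lower bound}

\subsection{Energy estimates towards the lower bound}
Fix $(u,\xi)\in X$ of finite energy, and let
\[
D:=\|\ep-S\|^2+\av{\sigma(\partial_rw)^2}+p\la^{-2}\|Lw\|^2 .
\]
By \eqref{signs}, only the last term of \eqref{identity} can be negative, and $\|\sigma+\tau\|^2\le Cp^2|\log h|$. Since $\bar w=\overline{Lw}$, Young's inequality bounds the modulus of that term by $\frac12p\la^{-2}\|Lw\|^2+Cp\la^2|\log h|$. Therefore
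\begin{equation}\label{ED}
E_h(u,\xi)-F_h^0(\uo)\ge\tfrac12D-Ch^2|\log h| .
\end{equation}

Fix a function $\zeta\in C_c^\infty((r_*,r_0))$ with $0\le\zeta\le1$ and $\zeta\not\equiv0$. By \eqref{stress}, on its support we have $cp\le\sigma\le Cp$ and $(r\gamma)'\ge c$. In particular,
\begin{equation}\label{control}
\|\ep-S\|^2+\|\zeta\partial_rw\|^2+\la^{-2}\|Lw\|^2\le CD/p .
\end{equation}
The first lemma says that a sheet with small $D/p$ must wrinkle.

\begin{lemma}\label{lem:wrinkles}
We have $\|\zeta\partial_sw\|^2+\|\ep-S\|+\|\zeta\partial_rw\|\ge c$.
\end{lemma}

\begin{proof}
Eliminating $v$ from \eqref{means} gives, in the sense of distributions,
\[
(r\gamma)'=(\bar\ep_{rr}-\sigma)-\big(r(\bar\ep_{\theta\theta}-\tau)\big)'+\frac rR\bar w'-\frac12\overline{(\partial_rw)^2}+\frac12\Big(r\,\overline{(\partial_sw)^2}\Big)'.
\]
Test this with $\zeta^3$. The left-hand side gives at least $c$. On the right, discard the nonpositive fourth term, and use $|(\zeta^3)'|\le C\zeta^2$ and the Cauchy--Schwarz inequality.
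\end{proof}

\subsection{Energetic cost of changing the wavenumber}
The operator $L$ depends on $r$, so it does not commute with $\partial_r$. As a result, $Lw$ and $\partial_rw$ cannot both be small where the sheet wrinkles.

\begin{lemma}\label{lem:uncertainty}
For every $f\in W^{2,2}(Q)$ with $\|Lf\|<\infty$,
\[
\la^2\|\zeta\partial_sf\|^2\le C\|Lf\|\big(\|\zeta\partial_rf\|+\|Lf\|\big).
\]
\end{lemma}

\begin{proof}
Integrating by parts in $\theta$, we have
\begin{equation}\label{fLf}
\overline{fLf}=\overline{f^2}-\la^2r^{-2}\,\overline{(\partial_\theta f)^2}.
\end{equation}
The right-hand side is locally absolutely continuous in $r$. Differentiating it and integrating by parts in $\theta$ once more, we get
\[
\big(\overline{fLf}\big)'=2\,\overline{\partial_rf\,Lf}+\frac{2\la^2}r\,\overline{(\partial_sf)^2}.
\]
Testing with $r^2\zeta^2$ yields
\[
\la^2\|\zeta\partial_sf\|^2=-\av{\big((r\zeta)'\zeta f+r\zeta^2\partial_rf\big)Lf}\le C\|Lf\|\big(\|\zeta f\|+\|\zeta\partial_rf\|\big).
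\]
By \eqref{fLf}, $\|\zeta f\|^2\le\|\zeta f\|\|Lf\|+\la^2\|\zeta\partial_sf\|^2$, and so $\|\zeta f\|\le\|Lf\|+\la\|\zeta\partial_sf\|$. We insert this above and absorb the term $C\la\|Lf\|\|\zeta\partial_sf\|$ by Young's inequality.
\end{proof}

\subsection{Proof of the lower bound part of the main results}
Let $f:=w-\bar w$ and $B:=\|\zeta\partial_rf\|^2$. Then $\partial_sf=\partial_sw$. Subtracting angular means does not increase norms, so $\|Lf\|\le\|Lw\|$ and $B\le\|\zeta\partial_rw\|^2$. Lemmas \ref{lem:wrinkles} and \ref{lem:uncertainty}, together with \eqref{control}, give
\[
c\le\Big(\frac{DB}{p\la^2}\Big)^{\frac12}+\frac Dp+\Big(\frac Dp\Big)^{\frac12}.
\]
Consequently,
\begin{equation}\label{alternative}
D\ge cp\qquad\text{or}\qquad DB\ge cp\la^2=ch^2 .
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm1}]
By \eqref{control}, $B\le CD/p$. Hence either alternative in \eqref{alternative} implies $D\ge cp\la\ge ch^{\frac{6-\beta}4}$. Since $\frac{6-\beta}4<\frac32$, the error in \eqref{ED} is absorbed once $h_0$ is small, independently of $\beta$.
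\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm2}]
For $(u,\xi)\in X_+$ we have
\[
\bar\ep_{rr}=\bar u_r'+\tfrac12\big(\tfrac rR-\bar w'\big)^2+\tfrac12\overline{(\partial_rf)^2}\ge\tfrac12\overline{(\partial_rf)^2},
\]
so $B\le2\av{\zeta^2\ep_{rr}}\le C(p+D^{1/2})$. Since $\beta\le\frac23$, we also have $ch\le p\le Ch^{2/3}$. Thus \eqref{alternative} gives $D\ge ch$ or $D(h^{2/3}+D^{1/2})\ge ch^2$. In both cases $D\ge ch^{4/3}$, and we conclude by \eqref{ED}.
\end{proof}

\section{Upper bound}
We have $p\la=\alpha_s^{1/4}h^{\frac{6-\beta}4}$ and $\la^2=\alpha_s^{-1/2}h^{\frac{2+\beta}2}$, and $\frac{6-\beta}4\le\frac{2+\beta}2$ exactly when $\beta\ge\frac23$. Since $X_+\subset X$, the upper bounds in both theorems follow from a single statement.

\begin{proposition}\label{prop:upper}
There is $(u,\xi)\in X_+$ with $E_h(u,\xi)-F_h^0(\uo)\le C(p\la+\la^2)$.
\end{proposition}

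\subsection{Strategy for the upper bound}
We cut the disc into sectors of opening $2\pi\ell$, with $\ell^2\sim\la$, and put one packet of wrinkles $\la b\sin(r\theta/\la)$ in each. The in-plane displacement $-\frac14w\nabla w$ removes the rapid oscillations from the strain, up to $O(\la)$. What is left varies only on the scale of the sector, and is removed by integrating twice in $\theta$.

This pattern is related to the one in \cite{BR}. By Poisson summation, the azimuthal slope used there is also a sum of such packets. Their envelopes are Fourier transforms of a bump function, so they overlap, and spacing them apart costs the logarithm. Our envelopes have disjoint supports, so the packets do not interact.

\subsection{Proof of the upper bound part of the main results}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $\ell:=1/\lceil\la^{-1/2}\rceil$, so that $\la/4\le\ell^2\le\la$. We define all scalar functions and polar components on the sector $|\theta|\le\pi\ell$ and extend them $2\pi\ell$-periodically. We write $t:=\theta/\ell\in[-\pi,\pi]$.

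\step{1}{The wrinkling profile}
Fix an even function $m\in C_c^\infty((-\pi,\pi))$ with $\frac1{2\pi}\int m^2=1$. Fix also a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Set
\[
a(r):=\chi\Big(\frac{r-r_h}\ell\Big)\sqrt{\gamma(r)},\qquad b:=2a(r)m(t),\qquad \varphi:=\frac{r\theta}\la,\qquad w:=\la b\sin\varphi,
\]
and $\xi:=w-\frac{r^2}{2R}$. The function $w$ vanishes near the sides of the sector and for $r\le r_h+\ell$, so its extension is smooth. It is odd in $\theta$, so $\bar w=0$.

Let $d:=r-r_h$. Integrating and differentiating the formula for $(r\gamma)'$ in \eqref{stress}, we find
\begin{equation}\label{gamma}
c\,rd\le\gamma\le Crd,\qquad|\gamma'|\le Cr,\qquad|\gamma''|\le C\qquad\text{for }r>r_h .
\end{equation}
On the support of $a$ we have $\ell\le d\le r$, and the derivatives of the cut-off vanish unless $d\le2\ell$. Hence
\begin{equation}\label{a}
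|a^{(j)}|\le C(rd)^{\frac12}d^{-j}\le Cr\ell^{-j}\qquad(j=0,1,2),
\end{equation}
and therefore $|\partial_s^k\partial_r^jb|\le Cr\ell^{-j}(r\ell)^{-k}$ for $j+k\le2$. The polar components of $\nabla^2b$ are $\partial_r^2b$, $\partial_s\partial_rb-\partial_sb/r$ and $\partial_s^2b+\partial_rb/r$. It follows that
\begin{equation}\label{b}
|b|\le Cr,\qquad|\nabla b|^2+|b||\nabla^2b|\le C\ell^{-2}.
\end{equation}
Since $\partial_r\varphi=\theta/\la=O(1/\ell)$ and $\partial_s\varphi=1/\la$, the product rule gives
\begin{equation}\label{w}
|w|\le Cr\la,\qquad|\partial_rw|\le Cr\ell,\qquad|\partial_r^2w|\le C,\qquad|\partial_s\partial_rw|\le C/\ell .
\end{equation}
Finally, using $r\ell\ge\ell^2\ge\la/4$ on the support of $b$,
\begin{equation}\label{Lw}
|Lw|=\big|2\la^2\partial_sb\cos\varphi+\la^3\partial_s^2b\sin\varphi\big|\le C\la^2/\ell .
\end{equation}

\step{2}{The terms that depend only on $w$}
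The last term of \eqref{identity} vanishes because $\bar w=0$. On the support of $w$ we have $\tau+2p=0$ and $r\sigma\le Cp$. By \eqref{w}, \eqref{Lw} and $h^2=p\la^2$, every $u$ of finite energy therefore satisfies
\begin{equation}\label{reduction}
E_h(u,\xi)-F_h^0(\uo)\le\|\ep-S\|^2+Cp\Big(\ell^2+\frac{\la^2}{\ell^2}\Big)\le\|\ep-S\|^2+Cp\la .
\end{equation}

\step{3}{Removing the rapid oscillations}
With a vector field $z$ to be chosen in Step 4, let
\[
u:=\Big(\uo+\frac{rw}R\Big)e_r-\frac14w\nabla w+z .
\]
The term $\frac{rw}Re_r$ cancels the cross term in $\frac12\nabla\xi\otimes\nabla\xi$, where $\nabla\xi=\nabla w-\frac rRe_r$, and leaves $\frac wR\mathrm{Id}$. Thus
\[
\ep-S=-\gamma\,e_\theta\otimes e_\theta+\frac wR\,\mathrm{Id}+\frac14\big(\nabla w\otimes\nabla w-w\nabla^2w\big)+e(z).
\]
When we insert $w=\la b\sin\varphi$, the products of $\nabla b$ with $\nabla\varphi$ cancel:
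\[
\nabla w\otimes\nabla w-w\nabla^2w=\la^2\Big[b^2\nabla\varphi\otimes\nabla\varphi+\big(\nabla b\otimes\nabla b-b\nabla^2b\big)\sin^2\varphi-b^2\nabla^2\varphi\,\sin\varphi\cos\varphi\Big].
\]
Here $\la\nabla\varphi=e_\theta+\theta e_r$ and $\la\nabla^2\varphi=\frac\theta r\,e_\theta\otimes e_\theta$. By \eqref{b}, the last two terms contribute $O(\la)$. Also $w=O(\la)$ and $\theta^2=O(\la)$. Writing $g:=a^2$, so that $b^2=4gm^2$, we obtain
\begin{equation}\label{slow}
\begin{aligned}
\ep_{rr}-\sigma&=\partial_rz_r+O(\la),\\
\ep_{\theta\theta}-\tau&=gm^2-\gamma+\partial_sz_\theta+z_r/r+O(\la),\\
2\ep_{r\theta}&=2\theta gm^2+\partial_sz_r+r\partial_r(z_\theta/r)+O(\la).
\end{aligned}
\end{equation}

\step{4}{Removing the slow oscillations}
The functions $1-m^2$ and $tm^2$ have mean zero on $[-\pi,\pi]$ and extend smoothly and periodically. So there are smooth $2\pi$-periodic functions $P_1,P_2,P_3$ of mean zero with
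\[
P_1'=1-m^2,\qquad P_2'=P_1,\qquad P_3'=tm^2\qquad\text{on }[-\pi,\pi].
\]
Define
\[
z_\theta:=\ell\,rg\,P_1(t),\qquad z_r:=-\ell^2\big(r^2g'P_2(t)+2rgP_3(t)\big)+\tfrac14\,\overline{w\,\partial_rw}.
\]
Apart from $\uo\in C^1$, all the ingredients of $u$ are smooth, so $(u,\xi)\in X$. The last term of $z_r$ is there to make $\bar u_r=\uo$. Since $\bar w=0$ and $\sigma\ge0$, this gives $(u,\xi)\in X_+$.

By construction,
\[
\partial_sz_\theta=g(1-m^2),\qquad\partial_sz_r+r\partial_r(z_\theta/r)=-2\theta gm^2 .
\]
By \eqref{a} we have $g+|g'|\le C$. Together with \eqref{w}, this shows $|z_r|/r\le C\la$ and $|\partial_rz_r|\le C\la(1+|g''|)$. Hence \eqref{slow} becomes
\[
|\ep-S|\le|g-\gamma|+C\la(1+|g''|).
\]

\step{5}{Conclusion}
Outside the layer $J:=\{r_h\le r\le r_h+2\ell\}$ we have $g=\gamma$ and $|g''|\le C$. In $J$, \eqref{gamma} and \eqref{a} give $|g-\gamma|\le Cr\ell$ and $\la|g''|\le C\la r/\ell\le Cr\ell$. Since $r_h^3=16pr_0R^2$, we conclude that
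\[
\|\ep-S\|^2\le C\la^2+C\ell^2\int_Jr^3\dr\le C\la^2+C\ell^3(r_h^3+\ell^3)\le C(\la^2+p\la).
\]
In view of \eqref{reduction}, this proves the proposition, and with it Theorems \ref{thm1} and \ref{thm2}.
\end{proof}

\end{document}
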